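\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{df}{Definition}[section]
\newtheorem{hyp}{Hypothesis}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\AK}{\mathbb{A}_{K}}
\newcommand{\AQ}{\mathbb{A}_{\mathbb{Q}}}
\newcommand{\nr}{\lVert\cdot\rVert}
\newcommand{\G}{\mathcal{G}}

\title[Period relations for automorphic induction]{A short proof of period relations for automorphic induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Pi$ be the cuspidal representation of $GL_n$ over an imaginary quadratic field that is induced from a regular conjugate self-dual algebraic Hecke character $\chi$ of a cyclic CM extension. J.~Lin expressed the automorphic periods $P^{(s)}(\Pi)$ through CM periods of $\chi$. We derive these relations, with their coefficient fields and Galois equivariance, from one explicit $L$-value and by one argument for both parities of $n$. Hecke's non-vanishing theorem suffices unless the two exponents of $\chi$ singled out by $s$ are consecutive integers. In that case, for $n\geq3$, our result is conditional on a non-vanishing statement which the original proof also uses.
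\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A critical value of an $L$-function can often be computed on two different groups. If it is not zero, the two computations give a relation between periods. In \cite{Har97}, M.~Harris attached periods $P^{(s)}(\Pi)$, $0\leq s\leq n$, to certain representations $\Pi$ of $GL_n$ over an imaginary quadratic field $K$. In \cite{Lin15a}, J.~Lin used this principle to compute them when $\Pi$ is induced from a Hecke character. Our purpose is to shorten her proof.

\medskip

Consider a CM field $F=F^+K$, cyclic of degree $n$ over $K$, and a conjugate self-dual algebraic Hecke character $\chi$ of $F$ with exponents $a_1>\dots>a_n$. Let $\Pi$ be its automorphic induction, twisted so as to be algebraic when $n$ is even. The main result of \cite{Lin15a} (Theorems 4.1 and 4.2) says that $P^{(s)}(\Pi)$ is a CM period $p(\check\chi,\Phi_{s,\chi})$ times explicit factors, up to the coefficient field and equivariantly under $G_K$. The exact formula is \eqref{final} below.

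Here is the argument. Put $r=n-s$, and let $\theta$ be a Hecke character of $K$ of infinity type
\[
z^{-a_{r+1}}\,\bar z^{\,a_r}.
\]
The formulas of Harris and of Blasius both apply to $L(0,\chi\cdot(\theta\circ N_{F/K}))$, and $\theta$ contributes the same factor to each. This number is the value of a unitary Hecke $L$-function at $(a_r-a_{r+1})/2$. If $a_r-a_{r+1}\geq2$, it is therefore not zero, and we may divide one formula by the other.

\medskip

The idea of comparing these two formulas is Lin's, and we quote them as she does. Her thesis \cite{Lin15b} extends the relation to induction from higher rank, using a formula of Harris's type over general CM fields. What we simplify is the passage from the two formulas to the theorem. The explicit choice of $\theta$ replaces the discussion of motives and critical ranges, and it does not depend on the parity of $n$. Hecke's theorem replaces the non-vanishing result \cite[Corollary 3.3]{Har07}. Finally, the auxiliary character is never varied: the coefficient field is read off from the equivariance, as in the Minimizing Lemma of Grobner and Lin \cite[Lemma 1.34]{GL21}. The use of an exponent $e\in\{0,1\}$ to record a parity also comes from \cite{GL21}. Obtaining non-vanishing from regularity is a standard device; see \cite{GL21,Lin26}.

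\medskip

\emph{In one case we fall short of an unconditional proof.} Suppose that $n\geq3$, $0<s<n$ and $a_r-a_{r+1}=1$. The above $L$-value is then central, and we need it to be non-zero for some $\theta$ (Hypothesis \ref{NV}). The proof in \cite{Lin15a} needs the same statement and refers to \cite[Theorem 3.4]{Har07} for it. If that reference is granted, our argument gives Lin's two theorems in full. We have not been able to confirm that it contains the statement. Moreover, non-vanishing statements of this kind appear as a conjecture in \cite{GHL}, and are still assumed in \cite{Jan26,Lin26}. We therefore keep it as a hypothesis in this case.

\section{CM periods}

\subsection{Notation}

We fix embeddings $K\subset\overline\Q\subset\C$, denote the two complex embeddings of $K$ by $1$ and $\iota$, and put $G_K=\mathrm{Gal}(\overline\Q/K)$. Let $F^+$ be a totally real field of degree $n$ and discriminant $D_{F^+}$, and put $F=F^+K$. We write $\sigma_1,\dots,\sigma_n$ for the embeddings of $F$ above $1$, and $N$ for the norm from $F$ to $K$.

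For an algebraic Hecke character $\lambda$, the \emph{infinity type} is the archimedean component $\lambda_\infty$ itself. Thus the id\`ele norm $\nr$ of $K$ has type $z\bar z$. We write $\lambda^c$ for the composite of $\lambda$ with the complex conjugation of the field, and $\check\lambda=(\lambda^c)^{-1}$. We fix a Hecke character $\psi$ of $K$ of type $z$ with $\psi\psi^c=\nr$; it exists by \cite[Lemma 4.1.4]{CHT}. The Gauss sum of a Dirichlet character $\omega$ is $\G(\omega)$, and $\varepsilon_K$ is the quadratic character of $K/\Q$. Our $L$-functions do not include archimedean factors.

Every period, Gauss sum and $L$-value is regarded as a family $x=(x(\tau))_{\tau\in G_K}$. The member $x(\tau)$ is obtained by conjugating by $\tau$ the characters, representations and embeddings on which $x$ depends. The families $2\pi i$ and $D_{F^+}^{1/2}$ are constant.

\begin{df}
Let $x,y$ be families, with $y$ nowhere zero. We write $x\sim y$ if there is $t\in\overline\Q$ such that $x(\tau)=\tau(t)\,y(\tau)$ for all $\tau\in G_K$. If $t$ lies in a number field $E\supset K$, we write $x\sim_E y$.
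\end{df}

The second relation is the one called ``$\sim_E$, equivariant under the action of $G_K$'' in \cite{Lin15a}. If $x\sim y$ and $x(1)\neq0$, then $t\neq0$, so $x$ is nowhere zero. On nowhere zero families, $\sim$ is an equivalence relation compatible with products and quotients.

\begin{lem}[cf.\ {\cite[Lemma 1.34]{GL21}}]\label{descent}
Suppose that $x\sim y$, and that $x(\tau)$ and $y(\tau)$ depend only on $\tau|_E$. Then $x\sim_E y$.
\end{lem}

\begin{proof}
If $\tau$ fixes $E$, then $\tau(t)=x(\tau)/y(\tau)=x(1)/y(1)=t$.
\end{proof}

\subsection{CM periods and Hecke $L$-values}

Let $\lambda$ be an algebraic Hecke character of a CM field $M$, and let $\Psi$ be a set of embeddings of $M$ disjoint from its conjugate $\overline\Psi$. The set $\Psi$ defines a Shimura datum $h_\Psi$ on the torus $\mathrm{Res}_{M/\Q}\mathbb G_m$. The CM period $p(\lambda,\Psi)=p(\lambda,h_\Psi)\in\C^\times$ compares the Betti and de Rham structures on the line spanned by $\lambda$; see the appendix of \cite{HK91}. The family $p(\lambda^\tau,\tau\Psi)$ depends only on the restriction of $\tau$ to a number field $E(\lambda)$, which contains the values of $\lambda$ on finite id\`eles and the Galois closure of $M$.

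We use the following rules from \cite[Proposition 1.4, Corollary 1.5, Lemma 1.6]{Har93} and \cite[(1.10.9), (1.10.10)]{Har97}. In the last line $M=K$, and $\omega$ is a Dirichlet character.
\begin{gather}
p(\lambda\lambda',\Psi)\sim p(\lambda,\Psi)\,p(\lambda',\Psi),\qquad
p(\lambda,\Psi\sqcup\Psi')\sim p(\lambda,\Psi)\,p(\lambda,\Psi'),\label{mult}\\
p(\lambda^c,\Psi)\sim p(\lambda,\overline\Psi),\label{conj}\\
p(\nr,1)\sim(2\pi i)^{-1},\qquad p(\omega\circ N_{K/\Q},1)\sim\G(\omega)^{-1}.\label{gauss}
\end{gather}
CM periods are also functorial: $p(\lambda\circ f,h)\sim p(\lambda,f\circ h)$ for a morphism of tori $f$ \cite[Proposition 1.4]{Har93}.

For $0\leq s\leq n$ and an algebraic Hecke character $\eta$ of $K$, put
\[
p_s(\eta)=p(\check\eta,1)^s\,p(\check\eta,\iota)^{n-s}.
\]
By \eqref{mult}, $p_s(\eta\eta')\sim p_s(\eta)p_s(\eta')$. The norm $N$ carries $h_{\{\sigma\}}$ to $h_{\{\sigma|_K\}}$. Hence, if a CM type $\Phi$ of $F$ has exactly $s$ elements above $1$, then
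\begin{equation}\label{norm}
p(\check\eta\circ N,\Phi)\sim\prod_{\sigma\in\Phi}p(\check\eta,\sigma|_K)=p_s(\eta).
\end{equation}

We need the theorem of Blasius \cite{Bla86} only at the point $0$. The formulation is that of \cite[Proposition 1.8.1]{Har93}, as corrected in \cite[p.~82]{Har97}.

\begin{thm}[Blasius]\label{blasius}
Let $\lambda$ be an algebraic Hecke character of $F$ of infinity type $\prod_\sigma\sigma^{k_\sigma}$. Let $\Phi$ be a CM type of $F$ such that $k_\sigma\leq0<k_{\bar\sigma}$ for all $\sigma\in\Phi$. Then
\[
L(0,\lambda)\sim D_{F^+}^{1/2}\,p(\check\lambda,\Phi).
\]
\end{thm}

The inequalities say that $0$ is critical and that $\Phi$ is the CM type attached to $\lambda$.

\section{Automorphic periods}

\subsection{The periods $P^{(s)}(\Pi)$}\label{periods}

Fix a rational prime $q$ that splits in $K$. Let $\Pi$ be a cohomological conjugate self-dual cuspidal representation of $GL_n(\AK)$ which is supercuspidal above $q$. Its infinity type is $(z^{c_i}\bar z^{-c_i})_{1\leq i\leq n}$, with $c_1>\dots>c_n$ in $\Z+\frac{n-1}2$.

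For $r+s=n$, the contragredient of $\Pi$, together with a suitable Hecke character, descends to a unitary similitude group of signature $(r,s)$. The period $P^{(s)}(\Pi)\in\C^\times$ is the normalized Petersson norm of a rational holomorphic form in this descent \cite{Har97}. We keep the normalization of \cite[Section 3.2]{Lin15a}. The family $P^{(s)}(\Pi^\tau)$ depends only on the restriction of $\tau$ to a number field $E(\Pi)$.

\subsection{Critical values for $GL_n\times GL_1$}

For a Hecke character $\gamma$ of $K$ of type $z^j$, let $\gamma_0$ be the restriction of $\gamma\nr^{-j/2}$ to $\AQ^\times$. It has finite order, and $\gamma\gamma^c=(\gamma_0\circ N_{K/\Q})\nr^j$. Put $\gamma^{(2)}=\gamma^2/(\gamma_0\circ N_{K/\Q})$.

The following is \cite[Theorem 3.5.13]{Har97}, extended towards the centre in \cite{Har07,Har08} and stated in \cite[Theorem 4.27]{GH16}. We quote it with the conventions of \cite[Section 3.3]{Lin15a}.

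\begin{thm}[Harris]\label{harris}
Let $\Pi$ be as above, and let $\eta$ be an algebraic Hecke character of $K$ of type $z^a\bar z^b$. Write $\eta^c=\alpha\beta/\beta^c$, where $\alpha$ has type $z^{a+b}$ and $\beta$ has type $z^{-a}$. Let $r+s=n$, and let $u\in\Z+\frac{n-1}2$ satisfy
\begin{equation}\label{range}
\frac{1-a-b}2\leq u\leq\min(c_r-b,\,-c_{r+1}-a),
\end{equation}
where a term involving $c_0$ or $c_{n+1}$ is omitted. Then
\begin{multline*}
L(u,\Pi\otimes\eta)\sim(2\pi i)^{un}\,\G(\varepsilon_K)^{[n/2]}\,P^{(s)}(\Pi)\\
\times\bigl[(2\pi i)^{a+b}\G(\alpha_0)\bigr]^s\,
\bigl[(2\pi i)^a\,p(\check\beta^{(2)}\check\alpha,1)\bigr]^{n-2s}.
\end{multline*}
\end{thm}

\begin{rem}
Condition \eqref{range} contains all the usual hypotheses. It gives $a-b+2c_r\geq1$ and $a-b+2c_{r+1}\leq-1$, so that $s=\#\{i\mid a-b+2c_i<0\}$. Its left end is the centre of the functional equation, and its right end is the largest critical point.
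\end{rem}

The next form of the theorem is the one obtained in \cite[Section 4.1]{Lin15a}.

\begin{cor}\label{harris2}
If \eqref{range} holds, then
\[
L(u,\Pi\otimes\eta)\sim(2\pi i)^{un}\,\G(\varepsilon_K)^{[n/2]}\,P^{(s)}(\Pi)\,p_s(\eta).
\]
\end{cor}

\begin{proof}
Take $\beta=\psi^{-a}$ and $\alpha=\eta^c\beta^c/\beta$. Then $\beta\beta^c=\nr^{-a}$ and $\beta^{(2)}=\beta^2$, whence
\[
(\alpha\alpha^c)^{-1}=\check\eta\,\check\eta^c,\qquad
\check\beta^{(2)}\check\alpha=\check\eta^c\,\nr^a.
\]
By \eqref{mult}--\eqref{gauss}, the two brackets in Theorem \ref{harris} are equivalent to $p(\check\eta,1)p(\check\eta,\iota)$ and to $p(\check\eta,\iota)$ respectively.
\end{proof}

\section{Period relations for induced representations}

\subsection{The induced representation}\label{setting}

From now on $F/K$ is cyclic, and the two primes of $K$ above $q$ are inert in $F$. Let $\chi$ be an algebraic Hecke character of $F$ with $\chi^c=\chi^{-1}$. We assume that it is regular, and number the embeddings so that
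\[
\chi_\infty=\prod_{i=1}^n\sigma_i^{a_i}\bar\sigma_i^{-a_i},\qquad a_1>\dots>a_n.
\]
As in \cite{Lin15a}, we assume that for each place $w\mid q$ of $F$, no non-trivial element of $\mathrm{Gal}(F/K)$ fixes $\chi_w$.

Let $\Pi(\chi)$ be the automorphic induction of $\chi$ to $GL_n(\AK)$ (\cite[Chapter 3, Theorem 6.2]{AC89}, \cite{Hen12}). For every Hecke character $\theta$ of $K$,
\begin{equation}\label{induction}
L(x,\Pi(\chi)\otimes\theta)=L(x,\chi\cdot(\theta\circ N)).
\end{equation}
The assumption at $q$ makes $\Pi(\chi)$ supercuspidal above $q$ \cite[Proposition 2.4]{Har98}, and in particular cuspidal. Put $e=0$ if $n$ is odd and $e=1$ if $n$ is even, and define
\[
\Pi=\Pi(\chi)\otimes\bigl(\psi\nr^{-1/2}\bigr)^e.
\]
This representation is conjugate self-dual, with distinct exponents $c_i=a_i+\frac e2\in\Z+\frac{n-1}2$. So it satisfies the conditions of Section \ref{periods}.

Put $E=E(\chi)$ if $e=0$ and $E=E(\chi)E(\psi)$ if $e=1$. Following the convention of \cite{Lin15a}, we take $E(\chi)$ large enough that $E\supset E(\Pi)$.

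\subsection{The auxiliary character}

Fix $0\leq s\leq n$. Set $a_0=a_1+2$ and $a_{n+1}=a_n-2$, and put
\[
r=n-s,\qquad g=a_r-a_{r+1}\geq1,\qquad
\Phi_{s,\chi}=\{\bar\sigma_1,\dots,\bar\sigma_r,\sigma_{r+1},\dots,\sigma_n\}.
\]
Let $\theta$ be a Hecke character of $K$ of type $z^{-a_{r+1}}\bar z^{a_r}$, for example $\psi^{-a_{r+1}}(\psi^c)^{a_r}$. Then $\lambda=\chi\cdot(\theta\circ N)$ has infinity type
\begin{equation}\label{type}
\lambda_\infty=\prod_{i=1}^n\sigma_i^{\,a_i-a_{r+1}}\,\bar\sigma_i^{\,a_r-a_i}.
\end{equation}

\begin{hyp}\label{NV}
There is a Hecke character $\theta$ of this type for which $L(0,\lambda)\neq0$.
\end{hyp}

\begin{prop}\label{nonzero}
If $g\geq2$, then $L(0,\lambda)\neq0$ for every such $\theta$. Hypothesis \ref{NV} also holds if $n=2$.
\end{prop}

\begin{proof}
The two exponents at each place in \eqref{type} are distinct and have sum $g$. Hence $\lambda/|\lambda|$ is a non-trivial unitary character, and
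\[
L(0,\lambda)=L(g/2,\lambda/|\lambda|).
\]
For $g\geq3$ this is an absolutely convergent Euler product. For $g=2$ we use Hecke's theorem that the $L$-function of a non-trivial unitary Hecke character does not vanish at $1$ \cite[Chapter XIII, \S12]{Weil}.

Now let $n=2$ and $g=1$. By Rohrlich's theorem \cite{Roh89}, every unitary cuspidal representation $\pi$ of $GL_2(\AK)$ has a twist by a character $\nu$ of finite order with $L(1/2,\pi\otimes\nu)\neq0$. Apply this to $\pi=\Pi(\chi)\otimes\theta\nr^{-1/2}$, and replace $\theta$ by $\theta\nu$.
\end{proof}

\subsection{Comparison of the two formulas}

Choose $\theta$ as in Hypothesis \ref{NV}, and put $\eta=\theta\psi^{-e}$. By \eqref{induction}, $L(x+\frac e2,\Pi\otimes\eta)=L(x,\lambda)$.

This identity is preserved by conjugation. Indeed, conjugating $\Pi\otimes\eta$ by $\tau$ applies $\tau$ to the coefficients of the Dirichlet series $L(x-\frac{n-1}2,\Pi\otimes\eta)$ \cite[Lemme 4.6]{Clo90}. The same then holds for $L(x+\frac e2,\Pi\otimes\eta)$, because $\frac e2+\frac{n-1}2$ is an integer. So $L(\frac e2,\Pi\otimes\eta)$ and $L(0,\lambda)$ are the same family.

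The character $\eta$ has type $z^a\bar z^b$ with $a=-a_{r+1}-e$ and $b=a_r$. Each term of the minimum in \eqref{range} equals $\frac e2$, and the left end is $\frac{1+e-g}2\leq\frac e2$. Corollary \ref{harris2} therefore applies with $u=\frac e2$:
\begin{equation}\label{first}
L(0,\lambda)\sim(2\pi i)^{en/2}\,\G(\varepsilon_K)^{[n/2]}\,P^{(s)}(\Pi)\,p_s(\eta).
\end{equation}

By \eqref{type}, the exponents of $\lambda$ are $\leq0$ on $\Phi_{s,\chi}$ and $>0$ on its conjugate. Theorem \ref{blasius}, followed by \eqref{mult} and \eqref{norm}, gives
\begin{equation}\label{second}
L(0,\lambda)\sim D_{F^+}^{1/2}\,p(\check\chi,\Phi_{s,\chi})\,p_s(\psi)^e\,p_s(\eta).
\end{equation}

The family $L(0,\lambda)$ is non-zero at $\tau=1$, hence nowhere zero. The right sides of \eqref{first} and \eqref{second} are thus equivalent, and we cancel $p_s(\eta)$. All the remaining families depend only on $\tau|_E$, so Lemma \ref{descent} turns $\sim$ into $\sim_E$. This proves the following theorem.

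\begin{thm}\label{main}
Let $\chi$, $\Pi$, $e$ and $E$ be as in Section \ref{setting}, and let $0\leq s\leq n$. If $n\geq3$, $0<s<n$ and $a_{n-s}-a_{n-s+1}=1$, assume Hypothesis \ref{NV}; in all other cases it holds by Proposition \ref{nonzero}. Then
\begin{multline}\label{final}
P^{(s)}(\Pi)\sim_E D_{F^+}^{1/2}\,\G(\varepsilon_K)^{-[n/2]}\,p(\check\chi,\Phi_{s,\chi})\\
\times\Bigl[(2\pi i)^{-n/2}\,p(\check\psi,1)^s\,p(\check\psi,\iota)^{n-s}\Bigr]^e.
\end{multline}
That is, the quotient of the two sides lies in $E^\times$ and is equivariant under $G_K$.
\end{thm}

For $e=0$ this is the relation of \cite[Theorem 4.1]{Lin15a}. For $e=1$ it is that of \cite[Theorem 4.2]{Lin15a}, where $p(\check\psi,1)$ and $p(\check\psi,\iota)$ are written $p(\psi)$ and $p(\psi^c)$.

\subsection{Final remarks}

\begin{rem}
When $g=1$, no other choice of character or critical point avoids Hypothesis \ref{NV}. Let $(\eta,u)$ be any pair satisfying \eqref{range}, and let $z^A\bar z^B$ be the type of $\theta=\eta\psi^e\nr^{u-e/2}$. Then $L(u,\Pi\otimes\eta)=L(0,\chi\cdot(\theta\circ N))$, and \eqref{range} becomes
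\[
A\leq-a_{r+1},\qquad B\leq a_r,\qquad A+B\geq1.
\]
For $g=1$ all three must be equalities. In this case Hypothesis \ref{NV} is therefore equivalent to the assertion of \cite[Proposition 3.2(2)]{Lin15a} for the given $\Pi$ and $s$.
\end{rem}

\begin{rem}
The application to $GL_n\times GL_{n-1}$ in \cite[Section 5]{Lin15a} uses \eqref{final} only for $0<s<n$ and for characters with $a_i-a_{i+1}\geq3$ for all $i$. There Theorem \ref{main} is unconditional, and the non-vanishing used in its proof is just the convergence of an Euler product.
\end{rem}

\begin{thebibliography}{Lin15b}

\bibitem[AC89]{AC89}
J.~Arthur and L.~Clozel.
\emph{Simple algebras, base change, and the advanced theory of the trace formula}.
Ann. of Math. Studies 120, Princeton University Press, 1989.

\bibitem[Bla86]{Bla86}
D.~Blasius.
On the critical values of Hecke $L$-series.
\emph{Ann. of Math.} 124 (1986), 23--63.

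\bibitem[CHT08]{CHT}
L.~Clozel, M.~Harris and R.~Taylor.
Automorphy for some $l$-adic lifts of automorphic mod $l$ Galois representations.
\emph{Publ. Math. IH\'ES} 108 (2008), 1--181.

\bibitem[Clo90]{Clo90}
L.~Clozel.
Motifs et formes automorphes: applications du principe de fonctorialit\'e.
In \emph{Automorphic forms, Shimura varieties, and $L$-functions}, vol.~I, Academic Press, 1990, 77--159.

\bibitem[GH16]{GH16}
H.~Grobner and M.~Harris.
Whittaker periods, motivic periods, and special values of tensor product $L$-functions.
\emph{J. Inst. Math. Jussieu} 15 (2016); arXiv:1308.5090.

\bibitem[GHL]{GHL}
H.~Grobner, M.~Harris and J.~Lin.
Deligne's conjecture for automorphic motives over CM-fields.
arXiv:1802.02958.

\bibitem[GL21]{GL21}
H.~Grobner and J.~Lin.
Special values of $L$-functions and the refined Gan--Gross--Prasad conjecture.
\emph{Amer. J. Math.} 143 (2021); arXiv:1705.07701.

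\bibitem[Har93]{Har93}
M.~Harris.
$L$-functions of $2\times2$ unitary groups and factorization of periods of Hilbert modular forms.
\emph{J. Amer. Math. Soc.} 6 (1993), 637--719.

\bibitem[Har97]{Har97}
M.~Harris.
$L$-functions and periods of polarized regular motives.
\emph{J. Reine Angew. Math.} 483 (1997), 75--161.

\bibitem[Har98]{Har98}
M.~Harris.
The local Langlands conjecture for $GL(n)$ over a $p$-adic field, $n<p$.
\emph{Invent. Math.} 134 (1998), 177--210.

\bibitem[Har07]{Har07}
M.~Harris.
Cohomological automorphic forms on unitary groups, II: period relations and values of $L$-functions.
In \emph{Harmonic analysis, group representations, automorphic forms and invariant theory}, World Scientific, 2007.

\bibitem[Har08]{Har08}
M.~Harris.
A simple proof of rationality of Siegel--Weil Eisenstein series.
In \emph{Eisenstein series and applications}, Progr. Math. 258, Birkh\"auser, 2008.

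\bibitem[Hen12]{Hen12}
G.~Henniart.
Induction automorphe globale pour les corps de nombres.
\emph{Bull. Soc. Math. France} 140 (2012), 1--17.

\bibitem[HK91]{HK91}
M.~Harris and S.~Kudla.
The central critical value of a triple product $L$-function.
\emph{Ann. of Math.} 133 (1991), 605--672.

\bibitem[Jan26]{Jan26}
F.~Januszewski.
The archimedean Ichino--Ikeda constant for $U(n-1,1)\supset U(n-2,1)$ and period relations of Grobner, Harris and Lin.
arXiv:2611.39944.

\bibitem[Lin15a]{Lin15a}
J.~Lin.
Period relations for automorphic induction and applications, I.
\emph{C. R. Math. Acad. Sci. Paris} 353 (2015), 95--100.
Our references are to the long version, arXiv:1511.03517.

\bibitem[Lin15b]{Lin15b}
J.~Lin.
\emph{Special values of automorphic $L$-functions for $GL_n\times GL_{n'}$ over CM fields, factorization and functoriality of arithmetic automorphic periods}.
Thesis, 2015; arXiv:1511.03519.

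\bibitem[Lin26]{Lin26}
J.~Lin.
Factorization of global arithmetic automorphic periods on unitary groups.
arXiv:2612.44046.

\bibitem[Roh89]{Roh89}
D.~Rohrlich.
Nonvanishing of $L$-functions for $GL(2)$.
\emph{Invent. Math.} 97 (1989), 381--403.

\bibitem[Wei74]{Weil}
A.~Weil.
\emph{Basic number theory}, third edition.
Springer, 1974.

\end{thebibliography}

\end{document}
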